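\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Criterion}[Theorem]{Criterion}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Lines on Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C22; Secondary 11G25, 14C25, 14F30, 14J25.}
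\keywords{Hermitian surface, N\'eron-Severi group, supersingular Fermat variety, Brauer group}

\begin{abstract}
We determine when the lines generate the N\'eron-Severi group of the Fermat surface of degree $q+1$ in characteristic $p$, where $q$ is a power of $p$. This happens exactly for $q=p,\,p^2,\,8,\,16,\,32$. For every $q$ we compute the quotient by the lines; its order is the square root of the order of the Brauer group over $\F_{q^2}$. We also settle the corresponding problem for linear subspaces in every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

Hermitian varieties are among the oldest examples of supersingular varieties. Let $q=p^r$ be a prime power. Over an algebraic closure $k$ of $\F_p$, the Hermitian surface is
\[
X:\;\;\;\{x_0^{q+1}+x_1^{q+1}+x_2^{q+1}+x_3^{q+1}=0\}\subset\PP^3 .
\]
It contains $(q+1)(q^3+1)$ lines. We study the sublattice $\Lambda$ which they span in the N\'eron-Severi group $\NS(X)$.

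Tate and Thompson showed that the lines span the second cohomology of $X$, so $\Lambda$ has finite index \cite{Tate}. Shimada proved that its discriminant is a power of $p$ up to sign, and did the same for linear subspaces in any even dimension \cite{Shimada}. (For the intersection form over $\Q$, see also the recent paper \cite{Harashita}.) Thus the index is a power of $p$, and it remains to decide whether it equals one.

To our knowledge, the answer has been recorded only for $q\le4$, and it is positive in each case. For $q=2$ we have a cubic surface. The case $q=3$ is due to Mizukami, and $q=4$ to Sch\"utt, Shioda and van Luijk; both are proved in \cite[\S6]{SSvL}. Over $\C$, the lines on a Fermat surface generate the N\'eron-Severi group whenever they span it rationally, by \cite{SSvL} up to degree $100$ and by Degtyarev \cite{Degtyarev} in general. We show that this pattern breaks down for Hermitian surfaces.

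\begin{Theorem}\label{thm}
The N\'eron-Severi group of the Hermitian surface of degree $q+1$ is generated by lines if and only if $q\in\{p,p^2\}$ or $q\in\{8,16,32\}$.
\end{Theorem}

The first failure occurs in degree $28$, where $\NS(X)/\Lambda\cong(\Z/3\Z)^2$. Theorem~\ref{Thm:structure} gives the structure of the quotient for all $q$. Its order satisfies a kind of class number formula.

\begin{Theorem}\label{thm:Br}
The lattice $\Lambda$ has discriminant $\pm q^{2p_g}$, where $p_g=\binom q3$ is the geometric genus of $X$. The Brauer group of the surface over $\F_{q^2}$ has order
\[
\#\Br(X_{\F_{q^2}})=[\NS(X):\Lambda]^2 .
\]
\end{Theorem}

In higher dimension, the three exceptional powers of $2$ disappear.

\begin{Theorem}\label{thm:high}
Let $n\ge2$. On the Hermitian hypersurface of degree $q+1$ and dimension $2n$, the $n$-planes generate the group of $n$-cycles modulo numerical equivalence if and only if $q\in\{p,p^2\}$.
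\end{Theorem}

The proofs compare two lattices, one character of the diagonal automorphism group at a time. The larger lattice consists of the crystalline Tate classes; it is reviewed in section~\ref{s:prelim}. The main work lies in computing the smaller one, $\Lambda$. In section~\ref{s:rat} we identify its primitive part with a ring of functions on a finite field. The ring structure and Stickelberger's theorem determine the intersection form in terms of the multiplicative group of that field (section~\ref{s:p}). In section~\ref{s:torus} we pass to the diagonal group by way of the modular representations of the unitary group. Surfaces are treated in section~\ref{s:surf}. Section~\ref{s:out} deals with higher dimensions and with the other supersingular Fermat surfaces.

The description of the Tate classes through characters is a known technique, see for instance \cite{SY}, \cite{Dummigan1} and \cite{Dummigan2}. Our functions are vectors in the Weil representation \cite{Gerardin}. The estimate by Gauss sums follows Ax \cite{Ax}, and the bookkeeping of digits is borrowed from the study of incidence matrices of projective spaces \cite{BS}, \cite{CSX}. Theorem~\ref{thm:Br} is analogous to Ulmer's formula for the index of the explicit points on the Legendre curve \cite{Ulmer}.

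\section{Preliminaries on characters and crystalline cohomology}\label{s:prelim}

We treat all even dimensions together. Put $m=q+1$, fix $n\ge1$, and put $e=n+1$. From now on
\[
X:\;\;\;\{x_0^m+\dots+x_{2e-1}^m=0\}\subset\PP^{2e-1}.
\]
We write $\Num(X)$ for the lattice of $n$-cycles modulo numerical equivalence, which is $\NS(X)$ if $n=1$. The $n$-planes in $X$ span a sublattice $\Lambda$. The class $\eta$ of an $n$-dimensional linear section has $\eta^2=m$.

Let $W$ be the ring of Witt vectors of $k$, with valuation normalised by $v(p)=1$. Suppose that an abelian group of order prime to $p$ acts by isometries on a non-degenerate $W$-lattice. The lattice is then the sum of its eigenspaces. If a character $\chi$ has multiplicity one, so has $\chi^{-1}$. We define the \emph{level} of $\chi$ to be $v(x.x')$, where $x$ and $x'$ generate these two eigenspaces. If all multiplicities are one, the sum of the levels is the valuation of the discriminant.

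\subsection{Characters}

Let $\alpha=(a_i)$ be a tuple of non-zero residues modulo $m$, always represented by integers $1\le a_i\le q$. Put
\[
h(\alpha)=\sum_i\Bigl(\frac{a_i}m-\frac12\Bigr),\qquad h_j=h(p^j\alpha)\quad(j\in\Z).
\]
As $p^r\equiv-1\bmod m$, we have $h_{j+r}=-h_j$. We call such a sequence \emph{antiperiodic}. Define
\[
\lambda(\alpha)=\sum_{j=0}^{r-1}|h_j|,\qquad \tau(\alpha)=\max_i\sum_{j=i}^{i+r-1}h_j ,
\]
and
\begin{equation}\label{eq:delta}
\delta(\alpha)=\frac{\lambda(\alpha)-\tau(\alpha)}2=\min_i\sum_{j=i}^{i+r-1}\max(0,-h_j).
\end{equation}
These three numbers do not change when $\alpha$ is multiplied by $p$, or by $-1$.

To relate them to digits, it is convenient to read the sequence backwards. Let $g_j(\alpha)=h(-p^{-j}\alpha)=h_{r-j}$. For $0\le j<r$, let $c_j(\alpha)$ be the sum over $i$ of the coefficients of $p^j$ in the base $p$ expansions of the integers $a_i-1$.

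\begin{Lemma}\label{Lem:digits}
\begin{enumerate}[(i)]
\item An antiperiodic sequence $(g_j)$ is determined by the numbers $pg_{j+1}-g_j$ with $0\le j<r$.
\item If $\alpha$ has $N$ entries, then
\[
p\,g_{j+1}(\alpha)-g_j(\alpha)=c_j(\alpha)-N(p-1)/2\qquad(0\le j<r).
\]
\item Let $(g_j)$ be an antiperiodic sequence in $N/2+\Z$ with $|pg_{j+1}-g_j|\le N(p-1)/2$ for all $j$. Then $g_j=g_j(\alpha)$ for some $\alpha$ with $N$ entries whose sum is zero modulo $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ If all these numbers vanish, then $g_0=p^rg_r=-p^rg_0$, and the sequence is zero.

$(ii)$ By additivity we may take $\alpha=(a)$. The fractional part of $-a/m$ is $A/(q^2-1)$ with $A=(a-1)+(q-a)q$. Let $A_j$, for $j\in\Z/2r\Z$, be the digits of $A$. The first $r$ of them are those of $a-1$. The fractional part of $-p^{-j}a/m$ is
\[
g_j(\alpha)+\frac12=\frac1{q^2-1}\sum_{t=0}^{2r-1}A_{j+t}\,p^t .
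\]
Hence $pg_{j+1}(\alpha)-g_j(\alpha)+(p-1)/2=A_j$.

$(iii)$ The numbers $pg_{j+1}-g_j+N(p-1)/2$ are integers between $0$ and $N(p-1)$. So we can choose digits such that they equal $c_j(\alpha)$. By $(i)$ and $(ii)$ we get $g_j(\alpha)=g_j$. The condition $g_0\in N/2+\Z$ says that $m$ divides the sum of the entries.
\end{proof}

\subsection{Tate classes}

The group $G=\mu_m^{2e}$ acts diagonally on $X$. Let $\A$ be the set of $2e$-tuples of non-zero residues modulo $m$ with sum zero, viewed as characters of $G$. One has $\#\A=(q^{2e}+q)/m$.

The crystalline cohomology $H=H^{2n}(X/W)$ is the de Rham cohomology of the Fermat hypersurface over $W$. It is free, its intersection form is unimodular, and
\begin{equation}\label{eq:H}
H=W\eta\oplus\bigoplus_{\alpha\in\A}H_\alpha ,
\end{equation}
where $H_\alpha$ has rank one and Hodge type $(n-h(\alpha),n+h(\alpha))$; see \cite[\S3]{Ogus}. The semilinear Frobenius $\varphi$ commutes with $G$. By Mazur's theorem \cite[Theorem~8.26]{BO}, the image of $\varphi^{-1}(p^iH)$ in $H/pH$ is the $i$-th step of the Hodge filtration. Therefore
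\begin{equation}\label{eq:phi}
p^{-n}\varphi(H_\alpha)=p^{-h(\alpha)}H_{p\alpha}.
\end{equation}
The classes of algebraic cycles \cite{Gros} lie in the $\Z_p$-lattice
\[
T=\{x\in H;\;\varphi(x)=p^nx\}.
\]

\begin{Lemma}\label{Lem:T}
We have $T=\Z_p\eta\oplus\bigoplus_o T_o$, where $o$ runs through the orbits of multiplication by $p$ on $\A$. The ring $\Z_p[G]$ acts on $T_o$ through the unramified extension $W_o$ of $\Z_p$ of degree $\#o$, and $T_o$ is free of rank one over $W_o$. The level of $\alpha$ in $T\otimes W$ is $\tau(\alpha)$.
\end{Lemma}

\begin{proof}
Let $\alpha\in o$ and $f=\#o$, and let $T_o$ be the part of $T$ supported on $o$. The values of $\alpha$ generate $W_o$. Since $o=-o$, the sum of $h$ over $o$ vanishes. By (\ref{eq:phi}), the map $(p^{-n}\varphi)^f$ is a semilinear bijection of $H_\alpha$. As $k$ is algebraically closed, its fixed vectors form a free $W_o$-module of rank one. An element of $T_o[1/p]$ is determined by its component in $H_\alpha[1/p]$, which can be any fixed vector. This proves the first assertions.

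Take a generator of $T_o$, and let $v_j$ be the valuation of its component in $H_{p^j\alpha}$. Then $v_{j+1}=v_j-h_j$ and $\min_jv_j=0$. The components generate the eigenspaces of $T_o\otimes W$, so the level of $\alpha$ is $v_0+v_r$. By antiperiodicity, $v_i+v_{i+r}$ does not depend on $i$. Hence
\[
\tau(\alpha)=\max_i\,(v_i-v_{i+r})=v_0+v_r-2\min_iv_{i+r}=v_0+v_r.\qedhere
\]
\end{proof}

For surfaces, we shall use the following result.

\begin{Theorem}[Illusie {\cite[II, 5.8.5 and 5.14]{Illusie}}]\label{Thm:Ill}
Let $S$ be a smooth projective surface over $k$ with torsion-free crystalline cohomology and degenerate Hodge spectral sequence. Then $\NS(S)\otimes\Z_p$ embeds into $H^2(S/W)^{\varphi=p}$ with torsion-free cokernel. In particular, the two groups coincide if $\rho(S)=b_2(S)$.
\end{Theorem}

The assumptions on the cohomology hold for smooth surfaces in $\PP^3$ and for products of two curves.

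\section{Generation away from $p$}\label{s:rat}

In this section, we attach a function to each $n$-plane in such a way that intersection numbers become character sums. As a first application, we recover the results of Tate--Thompson and Shimada.

Let $K=\F_{q^2}$, with conjugation $\bar x=x^q$. Suppose that $\sum x_i^{q+1}$ vanishes on a subspace $P\subset k^{2e}$ of dimension $e$. Then $\sum x_iy_i^q=0$ for all $x,y\in P$. So the $q$-th power map takes $P$ to its orthogonal complement for the standard bilinear form, and $P$ is defined over $K$. Thus the $n$-planes in $X$ correspond to the maximal isotropic subspaces of the Hermitian space $K^{2e}$.

Let $P,P'$ be two of them, and let $c$ be the dimension of the vector space $P\cap P'$. By the excess intersection formula, $P.P'$ is the coefficient of $t^{c-1}$ in $(1+t)^c/(1+mt)$. This is $(1-(-q)^c)/m$. The projections $P^0=P-\eta/m$ to $\eta^\perp$ therefore satisfy
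\begin{equation}\label{eq:inter}
P^0.P'^0=-\frac{(-q)^c}m .
\end{equation}
Let $\Lambda^0$ be the group spanned by the $P^0$, with its rational-valued form. Fix $\varepsilon\in K$ with $\varepsilon^m=-1$. The equations $x_{2i}=\varepsilon x_{2i+1}$ for $1\le i\le n$ cut out $m$ planes of dimension $n$ on $X$, so $\eta\in\Lambda$. It is primitive because $P.\eta=1$. It follows that
\begin{equation}\label{eq:L0}
\disc(\Lambda)=m\disc(\Lambda^0),\qquad \Lambda\otimes\Z_p=\Z_p\eta\oplus(\Lambda^0\otimes\Z_p).
\end{equation}

Put $Y=K^e$ and $(y,z)=\sum y_i\bar z_i$. We choose an identification $K^{2e}=Y\oplus Y$ under which the Hermitian form becomes a scalar multiple of $(y,z')-(z,y')$. The maximal isotropic subspaces are then
\[
P=\{(y,z)\in U\oplus Y;\;\;(y',z)=B(y',y)\text{ for all }y'\in U\},
\]
where $U\subset Y$ is a subspace and $B$ is a possibly degenerate Hermitian form on $U$. The function $b(y)=B(y,y)$ takes values in $\F_q$ and determines $B$. We call it a Hermitian form as well.

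Let $\zeta$ be a primitive $p$-th root of unity and $\psi(a)=\zeta^{\Tr_{\F_q/\F_p}(a)}$. To $P$ we attach the function
\[
f_P=(-q)^{e-\dim U}\,\one_U\,\psi(b)
\]
on $Y$. It is invariant under $\mu_m$. On such functions we use the symmetric bilinear form
\[
\langle f,f'\rangle=(-q)^{-e}\sum_{y\in Y}f(y)f'(\varepsilon y).
\]

\begin{Proposition}\label{Prop:model}
Let $\OO$ be a domain containing $\Z[\zeta]$, and let $M$ be the $\OO$-module spanned by the functions $\psi(b)$ for all Hermitian forms $b$ on $Y$. Then $M$ is a ring, and $P^0\mapsto f_P$ defines an isomorphism $\Lambda^0\otimes\OO\to M$ which multiplies the bilinear form by $-m$.
\end{Proposition}

\begin{proof}
The module $M$ is a ring because $\psi(b)\psi(b')=\psi(b+b')$. For a linear form $l\colon Y\to K$ we have
\[
q\,\one_{\ker l}=\sum_{a\in\F_q}\psi(a\,l^{q+1}).
\]
Hence $M$ contains all $f_P$, and it is spanned by them.

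For $a\in\F_q^*$, one has $\sum_{y\in K}\psi(ay^{q+1})=-q$. By diagonalisation, a Hermitian form $b$ on a space of dimension $d$, with radical of dimension $\rho$, has
\begin{equation}\label{eq:gauss}
\sum_y\psi(b(y))=(-q)^{d+\rho}.
\end{equation}
Let $P,P'$ correspond to $(U,b)$ and $(U',b')$, and let $\rho$ be the dimension of the radical of $b-b'$ on $U\cap U'$. The first projection maps $P\cap P'$ onto this radical, with kernel $(U+U')^\perp$. Thus $c=\dim(P\cap P')=\rho+e-\dim(U+U')$. Since $b'(\varepsilon y)=-b'(y)$, formula (\ref{eq:gauss}) gives
\[
\langle f_P,f_{P'}\rangle=(-q)^{e-\dim U-\dim U'+\dim(U\cap U')+\rho}=(-q)^c .
\]
By (\ref{eq:inter}) this equals $-m\,P^0.P'^0$.

An integral combination $f$ of the $f_P$, viewed as a complex function, satisfies $f(\varepsilon y)=\overline{f(y)}$. So $\langle f,f\rangle=0$ forces $f=0$, and our map is well-defined on $\Lambda^0$. The same observation shows that the intersection form on $\Lambda^0$ is semidefinite. In fact it is non-degenerate: its rank is the dimension of the span of the $f_P$, and the next proof shows that this is the full primitive Betti number $\#\A$. Hence the map stays injective over $\OO$.
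\end{proof}

\begin{Corollary}[Tate--Thompson \cite{Tate}, Shimada \cite{Shimada}]\label{Cor:away}
The $n$-planes span the middle cohomology of $X$ rationally, and $|\disc(\Lambda)|$ is a power of $p$.
\end{Corollary}

\begin{proof}
Take $\OO=\Z[\zeta,1/p]$. By Fourier inversion on $\F_q$, the ring $M$ contains the characteristic function of every level set of every Hermitian form. The forms $l^{q+1}$ separate the $\mu_m$-orbits in $Y$. Thus $M$ consists of all $\mu_m$-invariant functions, and has rank $1+(q^{2e}-1)/m=\#\A$.

The characteristic functions of the orbits have a monomial Gram matrix. Its non-zero entries are $m(-q)^{-e}$, except that the origin contributes $(-q)^{-e}$. In particular, the matrix $(P^0.P'^0)$ has rank $\#\A$. So the $P^0$ span the primitive cohomology, and the form on $\Lambda^0$ is non-degenerate. Comparing determinants, we find that $m\disc(\Lambda^0)$ is a unit in $\OO$. We conclude by (\ref{eq:L0}).
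\end{proof}

Consequently, numerically trivial $n$-cycles have trivial class in $H$. The group $\Num(X)/\Lambda$ is a finite $p$-group, and
\begin{equation}\label{eq:chain}
\Lambda\otimes\Z_p\;\subset\;\Num(X)\otimes\Z_p\;\subset\;T .
\end{equation}

\section{The lattice of linear subspaces at $p$}\label{s:p}

We now take $\OO=W[\zeta]$, with uniformiser $\pi=\zeta-1$ of valuation $1/(p-1)$. Put $Q=q^{2e}$ and identify the $K$-vector space $Y$ with the field $\F_Q$. The group $\F_Q^*$ embeds into the unitary group: it acts on the first summand of $Y\oplus Y$ by multiplication, and on the second by the inverse adjoint. Under Proposition~\ref{Prop:model}, an element $\theta$ acts on $M$ by $f(y)\mapsto f(\theta^{-1}y)$.

Let $\omega$ be the Teichm\"uller character, with $\omega(0)=0$. The non-trivial eigenspaces of $M[1/p]$ are spanned by the functions
\[
\omega^u,\qquad 0<u<Q-1,\quad m\mid u .
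\]
Our aim is to find out which multiples of $\omega^u$ lie in $M$.

\subsection{Sums of pairs}

Fix $u$ as above. A \emph{representation} of $u$ is a family of integers $w_i\ge0$, indexed by $i\in\Z/2er\Z$, such that $\sum w_ip^i\equiv u\bmod Q-1$. For $j\in\Z/2r\Z$, put
\[
D_j=\sum_{i\equiv j\bmod 2r}w_i,\qquad z_j=\frac1{q^2-1}\sum_{t=0}^{2r-1}D_{j+t}\,p^t .
\]
The $z_j$ form the unique rational solution of
\begin{equation}\label{eq:z}
pz_{j+1}-z_j=D_j\qquad(j\in\Z/2r\Z).
\end{equation}
We write $s_j=s_j(u)$ for the numbers $z_j$ attached to the base $p$ expansion of $u$. Then $(q^2-1)s_j\equiv p^{-j}u\bmod q^2-1$. Since $m\mid u$, the differences $s_j-s_{j+r}$ are integers. Put
\[
\mu(u)=\sum_{j=0}^{r-1}\max(s_j,s_{j+r}).
\]
By a \emph{pair} we mean a number $p^i+p^{i'}$ with $i'-i\equiv r\bmod 2r$.

\begin{Lemma}\label{Lem:pairs}
The least number of pairs whose sum is congruent to $u$ modulo $Q-1$ is $(p-1)\mu(u)$.
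\end{Lemma}

\begin{proof}
A \emph{carry} replaces $p$ copies of $p^{i-1}$ by one copy of $p^i$. By (\ref{eq:z}), it lowers $z_j$ by one for $j\equiv i$, and leaves the other $z_j$ unchanged. As $u\not\equiv0$, any representation turns into the base $p$ expansion after finitely many carries. Hence $z_j\ge s_j$ always.

The terms of a representation can be grouped into pairs if and only if $D_j=D_{j+r}$ for all $j$, or equivalently $z_j=z_{j+r}$ for all $j$. The number of pairs is then
\[
\frac12\sum_{j=0}^{2r-1}D_j=(p-1)\sum_{j=0}^{r-1}z_j\;\ge\;(p-1)\mu(u).
\]

It remains to find a representation with $z_j=z_j^*:=\max(s_j,s_{j+r})$. The inequalities $ps_{j+1}\ge s_j$ imply $pz^*_{j+1}\ge z^*_j$. We start from the base $p$ expansion and undo carries, keeping all $z_j^*-z_j$ non-negative integers. At least one of these differences is zero from the start. Unless all are zero, there is thus an index $j$ with $z_j<z_j^*$ and $z_{j+1}=z^*_{j+1}$. Then $D_j>pz_{j+1}^*-z_j^*\ge0$. So some $p^i$ with $i\equiv j$ is present, and we replace it by $p$ copies of $p^{i-1}$. This raises $z_j$ by one. After finitely many steps we reach $z^*$.
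\end{proof}

\subsection{Gauss sums}

\begin{Proposition}\label{Prop:mu}
The multiples of $\omega^u$ which lie in $M$ are those in $\pi^{(p-1)\mu(u)}\OO\,\omega^u$.
\end{Proposition}

\begin{proof}
Put $d=(p-1)\mu(u)$. Since $\F_Q^*$ has order prime to $p$, the module $M$ contains the eigencomponents of its elements.

We first show that the coefficient of $\omega^u$ in any $\psi(b)$ is divisible by $\pi^d$. Every Hermitian form is the sum of a sesquilinear form and its conjugate transpose. Writing the sesquilinear form by means of the trace of $\F_Q/K$, we obtain elements $\beta_a\in\F_Q$ with
\[
\psi(b(y))=\prod_{a=0}^{e-1}\Psi\bigl(\beta_a\,y^{1+q^{2a+1}}\bigr),\qquad\Psi=\psi\circ\Tr_{\F_Q/\F_q}.
\]
On $\F_Q$ we have $\Psi(x)=\sum_{t=0}^{Q-1}\kappa_t\,\omega(x)^t$. Here $\kappa_0=1$ and $\kappa_{Q-1}=-Q/(Q-1)$, while the other $\kappa_t$ are Gauss sums divided by $Q-1$. By Stickelberger's theorem, $(p-1)v(\kappa_t)$ is the sum of the base $p$ digits of $t$ (cf.\ \cite{Ax}).

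Now expand the product. The term indexed by $(t_a)$ is a multiple of the power of $\omega(y)$ with exponent $\sum_at_a(1+q^{2a+1})$. Let $d'$ be the total digit sum of the $t_a$. Then the exponent is a sum of $d'$ pairs, and the coefficient is divisible by $\pi^{d'}$. If the term contributes to $\omega^u$, then $d'\ge d$ by Lemma~\ref{Lem:pairs}.

For the converse, let $b$ be a Hermitian form and $0\le j<r$. Then $M$ contains
\[
\sum_{a\in\F_q^*}\omega(a)^{-p^j}\bigl(\psi(ab)-1\bigr)=\kappa\,\omega(b)^{p^j},
\]
where
\[
\kappa\equiv\pi\sum_{a\in\F_q^*}a^{-p^j}\Tr_{\F_q/\F_p}(a)\equiv-\pi\mod\pi^2 .
\]
As $M$ is a ring, it contains $\pi^d\,\omega(F)$ for every product $F$ of $d$ functions of the shape $b^{p^j}$.

The Hermitian forms make up an $\F_q$-space of $\F_q$-valued functions of dimension $e^2$. Their $k$-span has the same dimension. It lies in the span of the $e^2$ monomials $y^{q^{2a}+q^{2a'+1}}$ with $0\le a,a'<e$, so the two spans agree. It follows that each monomial whose exponent is a pair is a $k$-linear combination of functions $b^{p^j}$. By Lemma~\ref{Lem:pairs}, the function $y^u$ is a $k$-linear combination of products $F$ as above. For one of these, the coefficient of $\omega^u$ in $\omega(F)$ must be a unit. Hence $\pi^d\omega^u\in M$.
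\end{proof}

\begin{Corollary}\label{Cor:singer}
Consider $\Lambda^0\otimes W$ with the action of $\F_Q^*$. The invariant sublattice is unimodular. The other characters which occur are the $\omega^u$; they have multiplicity one and level
\[
\sum_{j=0}^{r-1}|s_j(u)-s_{j+r}(u)| .
\]
\end{Corollary}

\begin{proof}
Since $m$ is a unit, we may compute in $M$. Let $u'=Q-1-u$. Its digits are complementary to those of $u$, so $s_j(u')=e-s_j(u)$. The number $\langle\omega^u,\omega^{u'}\rangle$ has valuation $-er$. By Proposition~\ref{Prop:mu}, the level is
\[
\mu(u)+\mu(u')-er=\sum_{j=0}^{r-1}\bigl(\max(s_j,s_{j+r})-\min(s_j,s_{j+r})\bigr).
\]
By (\ref{eq:gauss}), the average of $\psi(b)$ over $\F_Q^*$ takes the value $1$ at the origin and the value $((-q)^{e+\rho}-1)/(Q-1)$ elsewhere. These are congruent modulo $q^e$. Hence the invariant part of $M$ has the basis $\one_Y$, $(-q)^e\one_{\{0\}}$. Its Gram determinant is the unit $Q-1$.
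\end{proof}

\section{Change of torus}\label{s:torus}

Lemma~\ref{Lem:T} refers to the diagonal group $G$, and Corollary~\ref{Cor:singer} to $\F_Q^*$. Both are tori in the unitary group $\Gamma$ of $K^{2e}$. We compare them by means of the $k[\Gamma]$-module $\Lambda^0\otimes k$.

Let $V=k^{2e}$, and let $S_c$ be the part of degree $c$ of the symmetric algebra of $V$ modulo the $p$-th powers of all vectors. For $0\le c\le2e(p-1)$, this is a simple $\mathrm{SL}(V)$-module with restricted highest weight \cite{Doty}. For $\mathbf c=(c_0,\dots,c_{r-1})$ with entries in this range, put
\[
R(\mathbf c)=\det V\otimes S_{c_0}\otimes S_{c_1}^{(p)}\otimes\dots\otimes S_{c_{r-1}}^{(p^{r-1})},
\]
where the superscripts denote Frobenius twists. By Steinberg's theorems \cite{Steinberg}, such a product of $r$ twists of restricted simple modules is simple for $\mathrm{SU}_{2e}(q)$, hence for $\Gamma$. If $\gamma\in\Gamma$ has eigenvalues $\xi_i$ on $V$, then its eigenvalues on $R(\mathbf c)$ are
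\begin{equation}\label{eq:weights}
\prod_i\xi_i^{a_i},\qquad \alpha=(a_i)\in\{1,\dots,q\}^{2e},\quad c_j(\alpha)=c_j\text{ for all }j.
\end{equation}
The next lemma is a known property of the Weil representation (cf.\ \cite{Zalesskii}). We include the short proof.

\begin{Lemma}\label{Lem:factors}
The composition factors of $\Lambda^0\otimes k$ are the modules $R(\mathbf c)$ on which the centre $\mu_m$ of $\Gamma$ acts trivially.
\end{Lemma}

\begin{proof}
We compare Brauer characters. Let $\gamma$ have order prime to $p$, and let $d_\xi$ be the dimension of its eigenspace $V_\xi$. If $\xi\notin\mu_m$, then $\PP(V_\xi)\subset X$. If $\xi\in\mu_m$, then $\PP(V_\xi)\cap X$ is a smooth hypersurface of degree $m$, with Euler number $d_\xi+((-q)^{d_\xi}-1)/m$. The Lefschetz number of $\gamma$ is the Euler number of its fixed locus \cite[Theorem~3.2]{DL}. Subtracting the contribution $2e-1$ of the powers of the hyperplane class, we find that the trace of $\gamma$ on $\Lambda^0$ is
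\begin{equation}\label{eq:trace}
\frac1m\sum_{\xi\in\mu_m}(-q)^{d_\xi}.
\end{equation}
By (\ref{eq:weights}), the sum of all $R(\mathbf c)$ has Brauer character
\[
\prod_i(\xi_i+\dots+\xi_i^q)=q^{d_1}\prod_{\xi_i\ne1}\frac{\xi_i(1-\xi_i^q)}{1-\xi_i}=(-q)^{d_1}.
\]
Here we have lifted the $\xi_i$ to characteristic zero, and used that $\xi\mapsto\xi^{-q}$ permutes the eigenvalues of a unitary matrix. Averaging over the centre gives (\ref{eq:trace}).
\end{proof}

\begin{Proposition}\label{Prop:level}
The level of $\alpha\in\A$ in $\Lambda^0\otimes W$ is $\lambda(\alpha)$.
\end{Proposition}

\begin{proof}
Put $L=\Lambda^0\otimes W$. Let $F^i$ be the image of $\{x\in L;\;x.L\subset p^iW\}$ in $L/pL$. This is a finite filtration by $\Gamma$-submodules. For either torus, a character of multiplicity one occurs in $F^i/F^{i+1}$ precisely when $i$ is its level. By Corollary~\ref{Cor:singer}, the trivial character of $\F_Q^*$ occurs only in $F^0/F^1$.

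Let $\mathbf c=(c_j(\alpha))$. By Lemma~\ref{Lem:factors}, the simple module $R(\mathbf c)$ is a composition factor of some $F^i/F^{i+1}$. It contains the character $\alpha$ of $G$, so $i$ is the level of $\alpha$.

An element $\theta\in\F_Q^*$ has the eigenvalues $\theta^{(-q)^t}$ on $V$, for $0\le t<2e$. By (\ref{eq:weights}), the module $R(\mathbf c)$ also contains the character $\theta\mapsto\theta^u$ with $u\equiv\sum_ta_t(-q)^t\bmod Q-1$. We can take
\begin{equation}\label{eq:u}
u=\sum_{t\text{ even}}(a_t-1)\,q^t+\sum_{t\text{ odd}}(q-a_t)\,q^t ,
\end{equation}
which is an expansion in base $q$.

If $u$ is $0$ or $Q-1$, then $i=0$. In this case $\alpha=\pm(1,-1,\dots,1,-1)$, so $\lambda(\alpha)=0$ as well. Otherwise $i$ is the level of $\omega^u$. The digit sums $D_j$ of (\ref{eq:u}) satisfy
\[
D_j-D_{j+r}=c_j(\alpha)-e(p-1)\qquad(0\le j<r).
\]
By (\ref{eq:z}) and Lemma~\ref{Lem:digits} $(i)$, $(ii)$, the antiperiodic sequences $s_j(u)-s_{j+r}(u)$ and $g_j(\alpha)$ coincide. Corollary~\ref{Cor:singer} now gives $i=\sum_{j=0}^{r-1}|g_j(\alpha)|=\lambda(\alpha)$.
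\end{proof}

\begin{Theorem}\label{Thm:structure}
For all $n\ge1$ we have
\[
|\disc(\Lambda)|=\prod_{\alpha\in\A}q^{|h(\alpha)|},\qquad
T/(\Lambda\otimes\Z_p)\cong\bigoplus_{\alpha\in\A}\Z/p^{\delta(\alpha)}\Z .
\]
The second group contains $\Num(X)/\Lambda$. For $n=1$, it equals $\NS(X)/\Lambda$.
\end{Theorem}

\begin{proof}
Multiplication by $p$ permutes $\A$, so $\sum_\alpha\lambda(\alpha)=r\sum_\alpha|h(\alpha)|$. The formula for the discriminant follows from (\ref{eq:L0}), Corollary~\ref{Cor:away} and Proposition~\ref{Prop:level}.

The sublattice $\Lambda\otimes\Z_p$ of $T$ is $G$-stable, has finite index, and contains $\eta$. By Lemma~\ref{Lem:T}, it has the shape $\Z_p\eta\oplus\bigoplus_op^{d_o}T_o$. For $\alpha\in o$, a comparison of levels gives $\lambda(\alpha)=\tau(\alpha)+2d_o$. Thus $d_o=\delta(\alpha)$, and $T_o$ has rank $\#o$ over $\Z_p$. The last two assertions follow from (\ref{eq:chain}) and Theorem~\ref{Thm:Ill}.
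\end{proof}

\begin{Remark}
For the surfaces with $q=3$ and $q=4$, we obtain $|\disc(\Lambda)|=3^2$ and $2^{16}$, as in \cite[\S6]{SSvL}. For the cubic sixfold in characteristic $2$ we obtain $2^{16}$. This agrees with the discriminant $2^{16}\cdot3$ of the primitive part found in \cite{Shimada}.
\end{Remark}

\section{Hermitian surfaces}\label{s:surf}

It remains to decide when $\delta$ vanishes. Arrange $g_0(\alpha),\dots,g_{2r-1}(\alpha)$ on a circle, delete the zeros, and count the changes of sign.

\begin{Criterion}\label{Crit}
One has $\delta(\alpha)>0$ if and only if there are at least six changes of sign.
\end{Criterion}

\begin{proof}
We may assume that the sequence is non-zero. By antiperiodicity, the number of changes is twice an odd number. By (\ref{eq:delta}), we have $\delta(\alpha)=0$ if and only if some $r$ consecutive terms are non-negative. In that case the other $r$ terms are non-positive, and there are two changes. Conversely, suppose there are two changes. If the block of positive terms begins at $j$, then the block of negative terms begins at $j+r$. So $g_j,\dots,g_{j+r-1}$ are non-negative.
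\end{proof}

For the rest of this section, let $n=1$. Then $g_j(\alpha)\in\{-1,0,1\}$ for $\alpha\in\A$.

\begin{proof}[Proof of Theorem \ref{thm}]
By Theorem~\ref{Thm:structure}, the lines generate $\NS(X)$ if and only if $\delta$ vanishes on $\A$. By Lemma~\ref{Lem:digits}, the sequences $g_j(\alpha)$ which occur are exactly the antiperiodic sequences of integers with
\begin{equation}\label{eq:adm}
|pg_{j+1}-g_j|\le2(p-1).
\end{equation}
If $r\le2$, there is no room for six changes of sign. If $p$ is odd, every sequence of signs satisfies (\ref{eq:adm}). For $r\ge3$, we then obtain six changes from
\[
(g_0,\dots,g_{r-1})=(1,-1,1,1,\dots,1).
\]
If $p=2$, condition (\ref{eq:adm}) says that $1$ and $-1$ are never adjacent. Six changes then require six non-zero terms and six zeros, so $r\ge6$. For such $r$, we can take $(1,0,-1,0,1,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Br}]
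Exactly $2p_g$ characters have $|h(\alpha)|=1$, and the others have $h(\alpha)=0$. So Theorem~\ref{Thm:structure} gives $|\disc(\Lambda)|=q^{2p_g}$.

The lines are defined over $\F_{q^2}$. Hence so is all of $\NS(X)$, and every eigenvalue of Frobenius on the second cohomology equals $q^2$. In particular, the Tate conjecture holds. It implies the Artin-Tate formula (see \cite{Milne1}, and \cite{Milne2} for a treatment including $p=2$), which here reads
\[
\#\Br(X_{\F_{q^2}})\cdot|\disc(\NS(X))|=(q^2)^{p_g}.
\]
The right-hand side is $|\disc(\Lambda)|=[\NS(X):\Lambda]^2\,|\disc(\NS(X))|$.
\end{proof}

\subsection{Degree $p^3+1$}

Let $r=3$. Then $\delta(\alpha)>0$ only for the two alternating sequences, and these have $\delta(\alpha)=1$. Their digit sums $c_j(\alpha)$ are $p-3$ or $4(p-1)-(p-3)$. Either value arises from $\binom p3$ quadruples of digits. Hence
\[
\NS(X)/\Lambda\cong(\Z/p\Z)^{2\binom p3^3}.
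\]

\subsection{Degree $28$}

For $q=27$, we can exhibit a missing curve. The quotient has order $9$ and comes from the characters $\pm(7,7,7,7)$. The map $x_i\mapsto x_i^7$ to the Fermat quartic is a Galois cover of degree prime to $3$. So pull-back identifies the summand $T_o$ for $\pm(1,1,1,1)$ on the quartic with the summand for $\pm(7,7,7,7)$ on $X$.

The $112$ lines generate the N\'eron-Severi group of the quartic. Each of the $48$ obvious ones is fixed by a diagonal automorphism on which $(1,1,1,1)$ is non-trivial, so it has no component in $T_o$. The other $64$ form a single orbit of the diagonal group, that of $\{x_1=x_0+x_3,\;x_2=x_0-x_3\}$. Therefore the curve
\[
\{x_1^7=x_0^7+x_3^7,\;\;x_2^7=x_0^7-x_3^7\}\subset X
\]
is not equivalent to an integral combination of lines. Its translates under $G$, together with the lines, generate $\NS(X)$.

\subsection{Degree $65$}

For $q=64$, the sequences with six changes of sign are the four shifts of $(1,0,-1,0,1,0,\dots)$. They have $\delta=1$. For each of them, three of the digit sums lie in $\{1,3\}$ and three in $\{0,4\}$, so it arises from $4^3$ characters. Thus $\NS(X)/\Lambda\cong(\Z/2\Z)^{256}$.

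\section{Generalisations and extensions}\label{s:out}

\subsection{Higher dimensions}

For $n\ge2$, Theorem~\ref{Thm:structure} only bounds $\Num(X)/\Lambda$ from above. To prove Theorem~\ref{thm:high}, we have to produce a cycle outside $\Lambda$. We obtain it from the inductive structure of Fermat varieties.

\begin{Lemma}\label{Lem:join}
Let $Z_1,Z_2$ and $Z$ be the Fermat hypersurfaces of degree $m$ in $N_1,N_2$ and $N=N_1+N_2$ variables, where $N_1,N_2\ge2$ and $N$ is even. Let $\alpha$ be a character of $\mu_m^N$ without zero entries. Let $x,x'$ be cycles of middle dimension on $Z_1\times Z_2$, with coefficients in $W$ and with characters $\alpha,-\alpha$. Then $Z$ carries such cycles $J(x),J(x')$ with the same characters, and
\[
J(x).J(x')=-m\;x.x' .
\]
\end{Lemma}

\begin{proof}
Let $Z_i'\supset Z_i$ be the Fermat hypersurface with one further variable. Let $B$ be the blow-up of $Z_1'\times Z_2'$ along $Z_1\times Z_2$. The group $\mu_m$ acts on $B$ by multiplying both new variables by the same root of unity, and it fixes the exceptional divisor pointwise. By \cite[\S1]{SK}, the quotient $B/\mu_m$ is the blow-up of $Z$ along the disjoint coordinate sections $Z_1$ and $Z_2$. All these maps commute with $\mu_m^N$.

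Define $J$ by taking the preimage in the exceptional divisor of $B$ and pushing it forward to $Z$. The first step multiplies intersection numbers by $-1$, since the centre has codimension two. The push-forward to $B/\mu_m$ multiplies them by $m$.

The last push-forward preserves them. Indeed, a cycle on $B/\mu_m$ differs from the pull-back of its image by a class coming from the two exceptional divisors. These are projective bundles over $Z_1$ and $Z_2$. On their Chow groups, $\mu_m^{N_2}$ and $\mu_m^{N_1}$ respectively act trivially, so $\pm\alpha$ do not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
If $r\le2$, then $\delta$ vanishes by Criterion~\ref{Crit}. Hence $\Num(X)=\Lambda$ by Theorem~\ref{Thm:structure}.

Let $r\ge3$. Since $(p+1)/2\le3(p-1)/2$ for every prime $p$, Lemma~\ref{Lem:digits} provides a triple $\beta$ with sum zero and
\[
(g_0(\beta),\dots,g_{r-1}(\beta))=\tfrac12\,(1,-1,1,1,\dots,1).
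\]
Let $C$ be the Hermitian curve. Its Jacobian is supersingular \cite{SK}, so $\rho(C\times C)=b_2(C\times C)$. The summand $H^1(C/W)\otimes H^1(C/W)$ of the second cohomology is unimodular. It splits into eigenspaces of rank one, indexed by pairs of triples with sum zero, and these satisfy (\ref{eq:phi}) with $n=1$. Thus the proof of Lemma~\ref{Lem:T} applies without change. By Theorem~\ref{Thm:Ill}, there are divisors $x,x'$ on $C\times C$, with coefficients in $W$ and characters $\pm(\beta,\beta)$, such that $v(x.x')=\tau(\beta,\beta)$.

Lemma~\ref{Lem:join} transports these to the Hermitian fourfold. The Fermat hypersurface in two variables consists of $m$ points, and carries zero-cycles with characters $\pm(1,-1)$ and intersection number $m$. Taking products with them and applying the lemma $n-2$ more times, we obtain classes in $\Num(X)\otimes W$ with characters $\pm\alpha$, where
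\[
\alpha=(\beta,\beta,1,-1,\dots,1,-1).
\]
Their intersection number has valuation $\tau(\beta,\beta)=\tau(\alpha)$. Since $g_j(\alpha)=2g_j(\beta)$, Criterion~\ref{Crit} gives $\tau(\alpha)<\lambda(\alpha)$. By Proposition~\ref{Prop:level}, the two classes cannot both lie in $\Lambda\otimes W$.
\end{proof}

\subsection{Supersingular Fermat surfaces}

A smooth Fermat surface $S$ of degree $d\ge4$ over $k$ is supersingular exactly when $d$ divides $q+1$ for some power $q$ of $p$ \cite{SK}. It is then covered by the Hermitian surface through
\[
f\colon X\to S,\qquad x_i\mapsto x_i^{m/d}.
\]
Following \cite[\S5]{SSvL}, one obtains divisors on $S$ as direct images of lines. Let $\Lambda_S\subset\NS(S)$ be generated by $f_*\Lambda$ and the $3d^2$ obvious lines on $S$. Let $\A_S\subset\A$ consist of the characters killed by $d$.

\begin{Corollary}\label{Cor:Fermat}
We have
\[
\NS(S)/\Lambda_S\cong\bigoplus_{\alpha\in\A_S}\Z/p^{\delta(\alpha)}\Z,\qquad|\disc(\Lambda_S)|=q^{2p_g(S)},
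\]
and $[\NS(S):\Lambda_S]^2=\#\Br(S_{\F_{q^2}})$. In particular, $\Lambda_S=\NS(S)$ for $q\in\{p,p^2,8,16,32\}$.
\end{Corollary}

\begin{proof}
The map $f$ is the quotient by a diagonal group of order prime to $p$. So $f^*$ identifies $\NS(S)\otimes\Z_p$ with the invariants in $\NS(X)\otimes\Z_p$, and multiplies the form by a unit. The obvious lines on $S$ pull back to sums of lines. Hence $\Lambda_S\otimes\Z_p$ corresponds to the invariants in $\Lambda\otimes\Z_p$. The invariant characters are those in $\A_S$. The proof of Theorem~\ref{Thm:structure} now gives the $p$-parts of the two displayed formulas.

For $\ell\ne p$, we claim that $\Lambda_S\otimes\Z_\ell$ is the whole unimodular lattice $H^2(S,\Z_\ell(1))$. For $X$ this holds by Corollary~\ref{Cor:away}. As a line has degree one, it suffices to show that the image of $f_*$ contains all classes of degree zero. By smooth and proper base change, we may check this in the homology of the complex Fermat surfaces. There the classes of degree zero come from the affine part $x_3\ne0$. By Pham \cite{Pham}, the affine parts retract onto joins of three sets of $m$ and $d$ points respectively. On these, $f$ is the join of three surjections, so it is surjective on the second homology. This proves the claim.

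The formula for the Brauer group follows as in the proof of Theorem~\ref{thm:Br}.
\end{proof}

For example, the Fermat surface of degree $11$ in characteristic $2$ has $q=32$ and $p_g=120$. So its N\'eron-Severi group equals $\Lambda_S$ and has discriminant $2^{1200}$. This is the power of $2$ in the discriminant of a sublattice spanned by direct images of lines, which was computed by machine in \cite[\S6]{SSvL}.

\end{document}
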